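\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sums of five and six almost equal squares of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $p_1^2+\cdots+p_s^2=n$ in primes satisfying
\[|p_j-(n/s)^{1/2}|\le n^{\theta/2}.\]
We prove the expected asymptotic formula for $s=5$, $\theta>7/9$ and for $s=6$, $\theta>5/8$. For $s=3$, $\theta>5/8$ we prove solubility for almost all admissible $n$. Solubility was known for $\theta>8/9$, $17/20$ and $17/20$ respectively.

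The proofs rest on a large values estimate for quadratic exponential sums with arbitrary bounded coefficients over a short interval. It improves on the fourth moment bound even below the threshold of the Hal\'asz--Montgomery method.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\theta$ with $1/2<\theta<1$, and let $n$ be a large integer. This paper concerns the solutions in primes of
\[p_1^2+\cdots+p_s^2=n,\qquad |p_j-(n/s)^{1/2}|\le n^{\theta/2}\quad(1\le j\le s).\tag*{$(1)_s$}\]
Hua \cite{hua} proved that every large $n\equiv5\pmod{24}$ is a sum of five squares of primes. The localized problem $(1)_5$ was introduced by Liu and Zhan \cite{lz1}, who solved it for $\theta>9/10$ on the generalized Riemann hypothesis. Bauer \cite{bau1} obtained the first unconditional result. For $s\ge7$ one can exploit a sharp sixth moment estimate, and there has been much progress \cite{ww,kliu,ms,sal}. Those papers do not cover $s\le6$, where the best results known to us are those of Kumchev and Li \cite{kl}.

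We give new ranges of $\theta$ for $s=3$, $5$ and $6$. On the minor arcs, we need only save a power of the logarithm in the exponential sum over primes, and this saving is supplied by Matom\"aki, Shao, Tao and Ter\"av\"ainen \cite{mstt}. Our main work is a large values estimate in which the primes play no part (Theorem \ref{thm4}).

Let $\mathcal A_s(n)$ be the number of solutions of $(1)_s$. Write $e(t)=e^{2\pi it}$ and
\[C(q,a)=\sum_{\substack{r=1\\(r,q)=1}}^q e\Big(\frac{ar^2}q\Big),\qquad
G_s(n,q)=\sum_{\substack{a=1\\(a,q)=1}}^q\Big(\frac{C(q,a)}{\phi(q)}\Big)^s e\Big(-\frac{an}q\Big).\]
For $s\ge5$ the singular series $\fS_s(n)=\sum_{q\ge1}G_s(n,q)$ converges absolutely, and $\fS_s(n)\gg1$ when $n\equiv s\pmod{24}$. With $x=(n/s)^{1/2}$ and $y=n^{\theta/2}$, the circle method predicts that, for every $A>0$,
\[\mathcal A_s(n)=\big(c_s\fS_s(n)+O((\log n)^{-A})\big)\frac{y^{s-1}}{x(\log x)^s}.\tag*{$(2)_s$}\]
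Here $c_5=115/24$ and $c_6=44/5$.

\begin{thm}\label{thm1}
Suppose that $\theta>\frac79=0.7777\ldots$. Then $(2)_5$ holds. In particular, $(1)_5$ is soluble for every large $n\equiv5\pmod{24}$.
\end{thm}

Earlier thresholds for solubility:
\[\frac{24}{25}\ \text{\cite{lz2}},\quad \frac{22}{23}\ \text{\cite{lz3}},\quad \frac{406}{425}\ \text{\cite{bau2}},\quad \frac{33}{35}\ \text{\cite{lu1}},\quad \frac{131}{140}\ \text{\cite{bw}},\]
\[\frac{13}{14}\ \text{\cite{lu2}},\quad \frac9{10}\ \text{\cite{llz}},\quad \frac89=0.8888\ldots\ \text{\cite{kl}}.\]

\begin{thm}\label{thm2}
Suppose that $\theta>\frac58=0.625$. Then $(2)_6$ holds. In particular, $(1)_6$ is soluble for every large $n\equiv6\pmod{24}$.
\end{thm}

Earlier threshold: $17/20=0.85$ \cite{kl}.

\begin{thm}\label{thm3}
Suppose that $\theta>\frac58$ and $A>0$, and let $N$ be large. Then $(1)_3$ is soluble for all but $O(N^{(1+\theta)/2}(\log N)^{-A})$ of the integers $n$ with
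\[N<n\le N+N^{(1+\theta)/2},\qquad n\equiv3\pmod{24},\qquad 5\nmid n.\]
\end{thm}

Earlier threshold: $17/20$ \cite{kl}. (In that narrower range, Kumchev and Li save a power of $N$ in the exceptional set.)

\medskip

From now on $X$ and $H$ are large integers with $X^{1/2}\le H\le X$, and $\cL=\log X$. We write $\T=\mathbb R/\Z$, and $|E|$ for the measure of a set $E\subseteq\T$. The letter $\eps$ denotes an arbitrarily small positive number, whose value may change from line to line. Implied constants may depend on $\eps$, $\theta$ and $A$. Given complex numbers $a_h$ with $|a_h|\le1$, and $V>0$, put
\[F(\alpha)=\sum_{h=1}^Ha_h\,e(\alpha(X+h)^2),\qquad E(V)=\{\alpha\in\T:|F(\alpha)|\ge V\}.\]

\begin{thm}\label{thm4}
Let $Z=H^{15/4}X^{-1/4}+H^{17/5}$. Then
\[|E(V)|\ll X^\eps\Big(\frac{H^3}{XV^4}+\frac Z{V^6}\Big).\]
\end{thm}

Earlier bounds, from the fourth and sixth moments (compare \cite{kl,ww}):
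\[X^\eps H^2V^{-4},\qquad X^\eps H^5X^{-1}V^{-6}.\]

Here is an outline of the proofs. Let
\[S(\alpha)=\sum_{|p-x|\le y}(\log p)\,e(\alpha p^2),\]
so that
\begin{equation}\label{eq:count}
r_s(n):=\sum_{\substack{p_1^2+\cdots+p_s^2=n\\|p_j-x|\le y}}\log p_1\cdots\log p_s=\int_\T S(\alpha)^se(-n\alpha)\,d\alpha.
\end{equation}
Apart from a logarithmic factor, $S$ is a sum $F$ with $X\asymp x$ and $H\asymp y$. The major arcs are routine. On the minor arcs we need $V^s|E(V)|$ to be smaller than $H^{s-1}/X$, and there are three ranges of $V$.
\medskip

(i) For small $V$ we use the fourth moment of $F$.

(ii) For $V$ above $H^{3/4}$ we remove the coefficients $a_h$ by duality. This is the method of Hal\'asz and Montgomery \cite{mon}. It was applied to squares by Bourgain \cite{bou}, whose treatment of the divisor function we follow, and to additive problems with primes by Zhao \cite{zhao} and Cai \cite{cai}. We use it in the form given by Baker \cite[Lemma 13(i)]{bak}. At $V=H^{3/4}$ the fourth moment is acceptable only if $\theta>4/s$. So (i) and (ii) alone stop at $4/5$ for five squares and at $2/3$ for six.

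(iii) The new step passes below $H^{3/4}$. We bound $|F|^2$ by a sum of differenced sums in which the shift has three factors, $u=dlj$. We obtain cancellation over $d$ in mean square. For fixed $d$ we regard the sum over $l$ and $j$ as a function on $\T^2$, and we bound its cubic moment using the points of order $l$ in $\T^2$ (Lemma \ref{lem:cubic}).
\medskip

The truncation used in (iii) is similar to the pruning step of Guth, Maldague and Wang \cite{gmw}. Averages over translates by multiples of $1/p$ also appear in Lewko's work \cite{lew} on the fourth moment. For Dirichlet polynomials, the corresponding barrier at the exponent $3/4$ was passed by Guth and Maynard \cite{gm}, by a different method.

\section{Lemmas for the minor arcs}

By a \emph{polynomial of degree at most $N$} we mean a function $f(t)=\sum_{|m|\le N}\widehat f(m)e(mt)$ on $\T$. We write $\|f\|_j$ for the $L^j$ norm on $\T$ or $\T^2$, $\|t\|$ for the distance from $t$ to $\Z$, and $\tau(m)$ for the divisor function.

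For a positive integer $N$ let
\[\Phi_N(t)=\Big|\frac1N\sum_{m=1}^Ne(mt)\Big|^2=\frac1N\sum_{|m|<N}\Big(1-\frac{|m|}N\Big)e(mt).\]
Then $\Phi_N(t)\gg1$ for $\|t\|\le1/(2N)$. Put
\[\mathcal V_N=4N\Phi_{2N}-N\Phi_N,\qquad \omega_N=\tfrac13(4N\Phi_{2N}+N\Phi_N).\]
Both have degree less than $2N$. We have $|\mathcal V_N|\le3\omega_N$ and $\int\omega_N=1$. The Fourier coefficients of $\mathcal V_N$ lie in $[0,1]$, and equal $1$ for $|m|\le N$. Hence, if $f$ has degree at most $N$,
\begin{equation}\label{eq:repro}
f=f*\mathcal V_N,\qquad |f|\le3\,|f|*\omega_N.
\end{equation}

\begin{lem}\label{lem:trunc}
Let $f$ be a polynomial of degree at most $N$, and let $\lambda>0$. There are polynomials $f^\flat$ and $f^\sharp$ of degree less than $2N$ such that
\[|f-f^\flat|\le f^\sharp,\qquad |f^\flat|\le3\lambda,\qquad \|f^\flat\|_2\le\|f\|_2\]
and, for $j=2$ and $j=3$,
\[\int_\T f^\sharp\le3\lambda^{1-j}\|f\|_j^j,\qquad \|f^\sharp\|_2^2\le9\lambda^{2-j}\|f\|_j^j.\]
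\end{lem}

\begin{proof}
Take
\[f^\flat=(f1_{|f|\le\lambda})*\mathcal V_N,\qquad f^\sharp=3(|f|1_{|f|>\lambda})*\omega_N.\]
By \eqref{eq:repro}, $f-f^\flat=(f1_{|f|>\lambda})*\mathcal V_N$. The first three assertions now follow from the properties of $\mathcal V_N$. The last two follow from
\[\int_\T f^\sharp=3\int_{|f|>\lambda}|f|,\qquad \|f^\sharp\|_2^2\le9\int_{|f|>\lambda}|f|^2.\qedhere\]
\end{proof}

\begin{lem}\label{lem:dil}
Let $d$ run over a set of positive integers not exceeding $X^3$, and let $f_d$ be polynomials of degree at most $X^3$. Then
\[\int_\T\Big|\sum_d\big(f_d(dt)-\widehat f_d(0)\big)\Big|^2dt\ll X^\eps\sum_d\|f_d\|_2^2.\]
\end{lem}

\begin{proof}
The left-hand side is $\sum_{m\ne0}|\sum_{d\mid m}\widehat f_d(m/d)|^2$, and only $|m|\le X^6$ contribute. Apply Cauchy's inequality and $\tau(|m|)\ll X^\eps$.
\end{proof}

\begin{lem}\label{lem:line}
Let $W(\xi,t)$ be a trigonometric polynomial on $\T^2$ of degree at most $X$ in $t$. Then
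\[\int_\T|W(2X\alpha,\alpha)|^3d\alpha\le27\int_{\T^2}|W|^3.\]
\end{lem}

\begin{proof}
By \eqref{eq:repro} and H\"older's inequality, the left-hand side is at most
\[27\int_\T\int_\T|W(2X\alpha,t)|^3\,\omega_X(\alpha-t)\,dt\,d\alpha.\]
Replace $\alpha$ by $\alpha+b/(2X)$ and average over $b\bmod 2X$. The first factor is unchanged. The second has average $1$, because $\omega_X$ has degree less than $2X$. Finally substitute $\xi=2X\alpha$.
\end{proof}

\begin{lem}\label{lem:four}
Write $|F(\alpha)|^2=\sum_mb(m)e(m\alpha)$. Then $0\le b(0)\le H$ and
\begin{equation}\label{eq:low}
\sum_{0<|m|\le8H^2}|b(m)|^2\ll X^{\eps-1}H^3.
\end{equation}
Moreover,
\begin{equation}\label{eq:four}
|E(V)|\ll X^\eps H^2V^{-4}.
\end{equation}
\end{lem}

\begin{proof}
We have $b(m)=\sum a_h\bar a_{h'}$, summed over the pairs $h,h'$ with
\[(h-h')(2X+h+h')=m.\]
For $m\ne0$ there are $O(X^\eps)$ such pairs. If $0<|m|\le8H^2$, then $0<|h-h'|\le4H^2/X$, and this holds for at most $8H^3/X$ pairs. This gives \eqref{eq:low}. There are $H^2$ pairs in all, so $\|F\|_4^4=\sum_m|b(m)|^2\ll X^\eps H^2$. This gives \eqref{eq:four}.
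\end{proof}

The next lemma is the source of the gain in step (iii). Interpolating between the $L^2$ and $L^\infty$ norms would give only $L^4$ in place of $L^{7/2}$, even if the $g_k$ were bounded.

\begin{lem}\label{lem:cubic}
Let $2\le L\le X^{1/2}$. Let $\cK$ be the set of products $lj$ of primes with $L<l\le2L<j\le4L$. For $k\in\cK$ let $g_k$ be a polynomial of degree at most $X$ with
\begin{equation}\label{eq:hyp}
\|g_k\|_2\le1,\qquad \|g_k\|_\infty\le4L^{1/2},\qquad \max_m|\widehat g_k(m)|\le4L^{-1/2}.
\end{equation}
Then the function
\[W(\xi,t)=\sum_{k\in\cK}g_k(kt)\,e(k\xi)\]
satisfies $\|W\|_3^3\ll X^\eps L^{7/2}$.
\end{lem}

\begin{proof}
Let $\cP$ be the set of primes in $(L,2L]$. For $l\in\cP$ and $0\le r<l$, let $W_{l,r}$ be the part of $W$ with $k\equiv r\pmod l$. Since $\cK\subset[1,8L^2]$, each $W_{l,r}$ has at most $9L$ terms. Each $k\in\cK$ has exactly one prime factor in $\cP$, so
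\[W=\sum_{l\in\cP}W_{l,0}.\]
By orthogonality in $\xi$ and \eqref{eq:hyp},
\begin{equation}\label{eq:Wl}
\|W_{l,0}\|_2^2\ll L,\qquad \|W_{l,0}\|_\infty\ll L^{3/2}.
\end{equation}

The function $W_{l,0}$ is invariant under the $l^2$ translations $(\xi,t)\mapsto(\xi+b/l,\,t+a/l)$. The average of $|W|^2$ over these translations is $\sum_rM_{l,r}$, where
\[M_{l,r}(\xi,t)=\frac1l\sum_{a=1}^l|W_{l,r}(\xi,t+a/l)|^2.\]
Therefore
\[\|W\|_3^3\le\sum_{l\in\cP}\int_{\T^2}|W_{l,0}|\,|W|^2=\sum_{l\in\cP}\sum_{r=0}^{l-1}\int_{\T^2}|W_{l,0}|\,M_{l,r}.\]
Since $M_{l,0}=|W_{l,0}|^2$, the terms with $r=0$ contribute $O(L^{7/2})$ by \eqref{eq:Wl}. There are $O(L^2)$ other terms. By Cauchy's inequality and \eqref{eq:Wl}, they contribute $O(L^{3/2}\Sigma^{1/2})$, where
\[\Sigma=\sum_{l\in\cP}\sum_{r=1}^{l-1}\|M_{l,r}\|_2^2.\]
It remains to show that
\begin{equation}\label{eq:Sigma}
\Sigma\ll X^\eps L^4.
\end{equation}

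Fix $l$ and $r\ne0$, and let $k,k'$ run over the members of $\cK$ congruent to $r$ modulo $l$. We have
\[M_{l,r}(\xi,t)=\sum_{k,k'}e((k-k')\xi)\,\rho_{k,k'}(t),\]
where $\rho_{k,k'}$ is the average of $g_k(kt)\overline{g_{k'}(k't)}$ over the translations $t\mapsto t+a/l$. Each value of $k-k'$ occurs at most $9L$ times. So Parseval's formula in $\xi$ and Cauchy's inequality give
\[\|M_{l,r}\|_2^2\le9L\sum_{k,k'}\|\rho_{k,k'}\|_2^2.\]
Put $f_{k,a}(t)=g_k(t+ka/l)\overline{g_k(t)}$. Expanding the square and translating $t$, we find that
\[\|\rho_{k,k'}\|_2^2=\frac1l\sum_{a=1}^l\int_\T f_{k,a}(kt)\overline{f_{k',a}(k't)}\,dt.\]
Sum over $k,k'$, and separate the constant terms of the $f_{k,a}$. By Cauchy's inequality and Lemma \ref{lem:dil},
\begin{align}
\|M_{l,r}\|_2^2&\le\frac{9L}l\sum_{a=1}^l\int_\T\Big|\sum_kf_{k,a}(kt)\Big|^2dt\notag\\
&\ll L\sum_k\big(L\sigma_1(k,l)+X^\eps\sigma_2(k,l)\big),\label{eq:M}
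\end{align}
where
\[\sigma_1(k,l)=\frac1l\sum_{a=1}^l|\widehat f_{k,a}(0)|^2,\qquad \sigma_2(k,l)=\frac1l\sum_{a=1}^l\|f_{k,a}\|_2^2.\]
Since $l\nmid k$, the product $ka$ runs over all residues modulo $l$. Thus
\[\sigma_1(k,l)=\sum_{m\equiv m'\ (\mathrm{mod}\ l)}|\widehat g_k(m)|^2|\widehat g_k(m')|^2,\qquad
\sigma_2(k,l)=\sum_{l\mid m}\big|\widehat{|g_k|^2}(m)\big|^2.\]

Now fix $k\in\cK$ and sum over $l\in\cP$ with $l\nmid k$. A non-zero integer of absolute value at most $2X$ has $O(\cL)$ prime factors. Treating $m=m'$ and $m=0$ separately, and using \eqref{eq:hyp}, we obtain
\begin{align*}
\sum_l\sigma_1(k,l)&\ll L\sum_m|\widehat g_k(m)|^4+\cL\,\|g_k\|_2^4\ll\cL,\\
\sum_l\sigma_2(k,l)&\ll L\|g_k\|_2^4+\cL\,\|g_k\|_4^4\ll L\cL.
\end{align*}
Summing \eqref{eq:M} over $r$ and $l$ therefore gives $\Sigma\ll X^\eps L^2\,\#\cK\ll X^\eps L^4$. This is \eqref{eq:Sigma}.
\end{proof}

For the duality argument we need the theta function
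\[K(\alpha)=\sum_{h\in\Z}\exp(-\pi h^2/H^2)\,e(\alpha(X+h)^2).\]

\begin{lem}\label{lem:theta}
Let $\alpha=a/q+\beta$ with $(a,q)=1$, $1\le q\le H$ and $|\beta|\le1/(qH)$. Put $\Delta=q(1+4\beta^2H^4)^{1/2}$. Then
\[K(\alpha)\ll H\Delta^{-1/2}\exp\big(-H^2\Delta^{-2}\|2Xq\alpha\|^2\big).\]
\end{lem}

\begin{proof}
With $z=1-2i\beta H^2$ we have $\Delta=q|z|$ and
\[|K(\alpha)|=\Big|\sum_he\Big(\frac{a(h^2+2Xh)}q\Big)\exp(-\pi zh^2/H^2)\,e(2X\beta h)\Big|.\]
The first factor has period $q$ in $h$. By the usual bound for Gauss sums, it is a linear combination of the characters $e(-bh/q)$, $b\bmod q$, with coefficients of modulus at most $(2/q)^{1/2}$. For real $\gamma$, Poisson summation gives
\[\sum_h\exp(-\pi zh^2/H^2)e(\gamma h)=Hz^{-1/2}\sum_m\exp(-\pi H^2(\gamma-m)^2/z).\]
Since $\operatorname{Re}(1/z)=|z|^{-2}$, it follows that
\[K(\alpha)\ll H\Delta^{-1/2}\sum_{b\in\Z}\exp\big(-\pi H^2\Delta^{-2}(2Xq\beta-b)^2\big).\]
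The lemma follows, because $\Delta\le\sqrt5H$ and $\|2Xq\beta\|=\|2Xq\alpha\|$.
\end{proof}

\begin{lem}\label{lem:kernel}
Let $1\le\Delta_0\le H\cL^{-2}$ and $\kappa=\cL\Delta_0^{1/2}(X^{-1}+\Delta_0H^{-2})$. For measurable $E\subseteq\T$,
\[\int_E\int_E|K(\alpha-\alpha')|\,d\alpha\,d\alpha'\ll \frac{H|E|^2}{\Delta_0^{1/2}}+\kappa\sum_{0<|m|\le4\Delta_0XH}\tau(|m|)\,|\widehat{1_E}(m)|^2.\]
\end{lem}

\begin{proof}
Let $U$ run over the powers of $2$ with $1\le U\le2\Delta_0$. Define positive integers $N_1=[H^2/U]$ and $N_2=[H/(2U\cL)]$, and put
\[\Psi_U(t)=\Phi_{N_1}(t)\,\Phi_{N_2}(2Xt).\]
This is a non-negative polynomial of degree at most $2XH$. An integer has at most $N_1/X+1$ representations as $m_1+2Xm_2$ with $|m_1|<N_1$. Hence
\begin{equation}\label{eq:Psihat}
0\le\widehat\Psi_U(m)\le\frac{N_1/X+1}{N_1N_2}\ll\frac{U\cL}H\Big(\frac1X+\frac U{H^2}\Big).
\end{equation}

We claim that for all $\alpha$,
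\begin{equation}\label{eq:major}
K(\alpha)\ll H\Delta_0^{-1/2}+\Psi(\alpha),\quad\text{where}\quad \Psi(\alpha)=\sum_U\frac H{U^{1/2}}\sum_{q\le U}\Psi_U(q\alpha).
\end{equation}
By Dirichlet's theorem we may choose $a,q$ as in Lemma \ref{lem:theta}. The claim is clear if $\Delta>\Delta_0$. Otherwise choose $U$ with $U/2<\Delta\le U$. Then $q\le U$ and $\|q\alpha\|\le U/(2H^2)\le1/(2N_1)$. If $\|2Xq\alpha\|>U\cL/H$, Lemma \ref{lem:theta} gives $K(\alpha)\ll1$. If not, then $\|2Xq\alpha\|\le1/(2N_2)$, so that $\Psi_U(q\alpha)\gg1$, while $K(\alpha)\ll HU^{-1/2}$. This proves \eqref{eq:major}.

The polynomial $\Psi$ has degree at most $4\Delta_0XH$. By \eqref{eq:Psihat},
\[\widehat\Psi(m)\ll\kappa\,\tau(|m|)\quad(m\ne0),\qquad \widehat\Psi(0)\ll\kappa\Delta_0\ll H\Delta_0^{-1/2}.\]
The last step uses $\cL\Delta_0^2\le XH$ and $\cL\Delta_0^3\le H^3$. To finish, note that
\[\int_E\int_E\Psi(\alpha-\alpha')\,d\alpha\,d\alpha'=\sum_m\widehat\Psi(m)|\widehat{1_E}(m)|^2.\qedhere\]
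\end{proof}

\begin{lem}\label{lem:primes}
Let $5/8<\theta<1$ and $H\asymp X^\theta$. For each $A_1>0$ there is a constant $B_1$ with the following property. If
\[\Big|\sum_{X<m\le X+H}\Lambda(m)e(\alpha m^2)\Big|>H\cL^{-A_1},\]
then $\|q\alpha\|\le\cL^{B_1}/(2XH)$ for some positive integer $q\le\cL^{B_1}$.
\end{lem}

\begin{proof}
Let $P$ be a real quadratic polynomial, with $P(X+h)=\alpha_2h^2+\alpha_1h+\alpha_0$. By \cite[Corollary 1.3(ii)]{mstt}, we have
\[\Big|\sum_{X<m\le X+H}\Lambda(m)e(P(m))\Big|\le H\cL^{-A_1}\]
unless there is a positive integer $q\le\cL^{B_1}$ with $H^j\|q\alpha_j\|\le\cL^{B_1}$ for $j=1,2$. In our case $\alpha_2=\alpha$ and $\alpha_1=2X\alpha$. The inequality for $j=2$ gives $2X\|q\alpha\|<1/2$, and so $\|2Xq\alpha\|=2X\|q\alpha\|$. Now use the inequality for $j=1$.
\end{proof}

\section{The minor arcs: large $V$ and moderate $V$}

In this section we prove Theorem \ref{thm4}. We begin with step (ii).

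\begin{lem}\label{lem:large}
For each $\eps>0$ there is a constant $C(\eps)$ such that, for $H^{3/4}\cL\le V\le H$,
\[|E(V)|\ll\Big(\frac HV\Big)^\eps\cL^{C(\eps)}\Big(\frac{H^3}{XV^4}+\frac{H^5}{V^8}\Big).\]
\end{lem}

\begin{proof}
Write $E=E(V)$ and $V=\delta H$, and put $c(\alpha)=\overline{F(\alpha)}/|F(\alpha)|$ on $E$. Then
\[V|E|\le\int_E|F|=\sum_{h=1}^Ha_h\int_Ec(\alpha)e(\alpha(X+h)^2)\,d\alpha.\]
Apply Cauchy's inequality, insert the weight $\exp(-\pi h^2/H^2)$, and extend the sum to all $h\in\Z$. This gives
\[\delta^2H|E|^2\ll\int_E\int_E|K(\alpha-\alpha')|\,d\alpha\,d\alpha'.\]
We use Lemma \ref{lem:kernel} with $\Delta_0=C_0\delta^{-4}$, where $C_0$ is a large absolute constant. This is permissible since $\delta^{-4}\le H\cL^{-4}$. The first term in that lemma can be absorbed on the left, so
\begin{equation}\label{eq:dual}
\delta^2H|E|^2\ll\kappa\sum_{0<|m|\le4\Delta_0XH}\tau(|m|)\,|\widehat{1_E}(m)|^2.
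\end{equation}

Fix an integer $r\ge12/\eps$, and define $T$ by $T^r=\delta^{-12}\cL^{2^{r+1}+1}$. By Parseval's formula, the terms with $\tau(|m|)\le T$ contribute at most $\kappa T|E|$ to \eqref{eq:dual}. For the other terms we use $|\widehat{1_E}(m)|\le|E|$ and the standard bound
\[\sum_{m\le M}\tau(m)^{r+1}\ll M(\log M)^{2^{r+1}-1}.\]
Since $X\le H^2$, we have $\kappa\Delta_0XH\ll\cL\delta^{-10}H$. So these terms contribute
\[\ll\kappa\Delta_0XH\,T^{-r}\cL^{2^{r+1}-1}|E|^2\ll\cL^{-1}\delta^2H|E|^2,\]
which can also be absorbed on the left. We conclude that
\[|E|\ll\frac{\kappa T}{\delta^2H}\ll T\cL\Big(\frac{\delta^{-4}}{XH}+\frac{\delta^{-8}}{H^3}\Big).\]
This is the required bound.
\end{proof}

We turn to step (iii).

\begin{lem}\label{lem:mod}
For all $V>0$,
\[|E(V)|\ll X^\eps\Big(\frac{H^{5/2}}{X^{1/2}V^4}+\frac Z{V^6}\Big).\]
\end{lem}

\begin{proof}
Put
\[L=\tfrac16\min\big((X/H)^{1/2},H^{1/5}\big),\qquad D=HL^{-2},\qquad \mu=V^2H^{-1/2}\cL^{-5}.\]
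Then $Z\asymp H^{7/2}L^{-1/2}$. If $L<2$, then $X\ll H$ and the lemma follows from \eqref{eq:four}. So suppose that $L\ge2$.

Fix an arbitrarily small $\eta>0$. If $\mu\le X^\eta HL^{-1/2}$, then \eqref{eq:four} gives $|E(V)|\ll X^{2\eta}ZV^{-6}$. We may therefore assume that
\begin{equation}\label{eq:mu}
\mu>X^\eta HL^{-1/2}.
\end{equation}

We first bound $|F|^2$ pointwise. For $u\ge1$ let
\[\gamma_u(t)=H^{-1/2}\sum_{1\le h\le H-u}a_{h+u}\bar a_h\,e((2h+u)t),\]
and
\[R_u(\alpha)=e(2Xu\alpha)\,\gamma_u(u\alpha).\]
These vanish for $u\ge H$. The polynomial $\gamma_u$ has degree at most $2H$, and
\[\|\gamma_u\|_2\le1,\qquad \max_m|\widehat\gamma_u(m)|\le H^{-1/2}.\]
Let $\cK$ be as in Lemma \ref{lem:cubic}. For $k\in\cK$, split $F$ according to the residue class of $h$ modulo $k$ and apply Cauchy's inequality. Since $(X+h+u)^2-(X+h)^2=u(2X+2h+u)$ and $k>L^2$, we get
\[\frac{|F(\alpha)|^2}k\le H+2H^{1/2}\operatorname{Re}\sum_{d\le D}R_{dk}(\alpha).\]
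By Chebyshev's estimates, $\sum_{k\in\cK}1/k\gg\cL^{-2}$. Summing over $k$ thus yields
\begin{equation}\label{eq:vdc}
\cL^{-2}|F(\alpha)|^2\ll L^2H+H^{1/2}\sum_{d\le D}\Big|\sum_{k\in\cK}R_{dk}(\alpha)\Big|.
\end{equation}

Apply Lemma \ref{lem:trunc} to $\gamma_u$ with $N=2H$, $\lambda=L^{1/2}$ and $j=2$. Then
\begin{equation}\label{eq:sharp}
\int_\T\gamma_u^\sharp\le3L^{-1/2},\qquad \|\gamma_u^\sharp\|_2\le3,
\end{equation}
and $\gamma_u^\flat=\gamma_u^\sharp=0$ for $u\ge H$. Since $|\gamma_u-\gamma_u^\flat|\le\gamma_u^\sharp$, every Fourier coefficient of $\gamma_u^\flat$ has modulus at most $H^{-1/2}+3L^{-1/2}\le4L^{-1/2}$. So for each $d$ the polynomials $g_k=\gamma_{dk}^\flat$ satisfy \eqref{eq:hyp}. The corresponding function $W$ has degree at most $8L^2\cdot4H\le X$ in $t$. Lemmas \ref{lem:line} and \ref{lem:cubic} now show that
\[w_d(\alpha):=\sum_{k\in\cK}\gamma_{dk}^\flat(k\alpha)\,e(2Xk\alpha)\]
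satisfies
\begin{equation}\label{eq:wd}
\|w_d\|_3^3\ll X^\eps L^{7/2}.
\end{equation}
The degree of $w_d$ is at most $X^2$.

Next put
\[Y(\alpha)=\sum_{u<H}\Big(\gamma_u^\sharp(u\alpha)-\int_\T\gamma_u^\sharp\Big).\]
This has degree at most $4H^2$. By Lemma \ref{lem:dil} and \eqref{eq:sharp},
\begin{equation}\label{eq:Y}
\|Y\|_2^2\ll X^\eps H.
\end{equation}
We have
\[\Big|\sum_{k\in\cK}R_{dk}(\alpha)\Big|\le|w_d(d\alpha)|+\sum_{k\in\cK}\gamma_{dk}^\sharp(dk\alpha).\]
Each $u<H$ has $O(\cL^2)$ divisors in $\cK$. Also $L^2H\le H^{3/2}L^{-1/2}$, because $L\le H^{1/5}$. Hence \eqref{eq:vdc} and \eqref{eq:sharp} give
\begin{equation}\label{eq:point}
|F(\alpha)|^2\ll\cL^4H^{1/2}\Big(HL^{-1/2}+|Y(\alpha)|+\sum_{d\le D}|w_d(d\alpha)|\Big).
\end{equation}
On $E(V)$ the expression in brackets is therefore $\gg\cL\mu$. In view of \eqref{eq:mu}, we have $E(V)=E_1\cup E_2$, where
\begin{align*}
E_1&=\{\alpha\in E(V):|Y(\alpha)|\ge4\mu\},\\
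E_2&=\Big\{\alpha\in E(V):\sum_{d\le D}|w_d(d\alpha)|\ge5\mu\Big\}.
\end{align*}

To bound $|E_1|$, apply Lemma \ref{lem:trunc} to $Y$ with $N=4H^2$, $\lambda=\mu$ and $j=2$. Then $Y^\sharp\ge\mu$ on $E_1$, and $Y^\sharp$ has degree less than $8H^2$. By Parseval's formula, Lemma \ref{lem:four} and \eqref{eq:Y},
\begin{align*}
\mu V^2|E_1|\le\int_\T|F|^2Y^\sharp&\ll H\int_\T Y^\sharp+(X^{\eps-1}H^3)^{1/2}\|Y^\sharp\|_2\\
&\ll X^\eps\big(H^2\mu^{-1}+H^2X^{-1/2}\big).
\end{align*}
Consequently
\begin{equation}\label{eq:E1}
|E_1|\ll X^\eps\big(H^3V^{-6}+H^{5/2}X^{-1/2}V^{-4}\big).
\end{equation}

To bound $|E_2|$, apply Lemma \ref{lem:trunc} to $w_d$ with $N=X^2$, $\lambda=\mu/D$ and $j=3$. Since $|w_d|\le3\mu/D+w_d^\sharp$, we have
\[\sum_{d\le D}w_d^\sharp(d\alpha)\ge2\mu\qquad(\alpha\in E_2).\]
By \eqref{eq:wd} and \eqref{eq:mu},
\[\sum_{d\le D}\int_\T w_d^\sharp\ll X^\eta D^3L^{7/2}\mu^{-2}=X^\eta H^3L^{-5/2}\mu^{-2}\le X^{-2\eta}\mu.\]
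So on $E_2$ the function $\sum_dw_d^\sharp(d\alpha)$ exceeds its mean by at least $\mu$. Lemma \ref{lem:dil} and \eqref{eq:wd} give
\[\mu^2|E_2|\ll X^\eps\sum_{d\le D}\|w_d^\sharp\|_2^2\ll X^\eps D^2L^{7/2}\mu^{-1}.\]
Thus
\begin{equation}\label{eq:E2}
|E_2|\ll X^\eps H^2L^{-1/2}\mu^{-3}\ll X^\eps ZV^{-6}.
\end{equation}
Since $H^3\le Z$, the lemma follows from \eqref{eq:E1} and \eqref{eq:E2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
The set $E(V)$ is empty for $V>H$. If $V\le H^{3/4}\cL$, then
\[\frac{H^{5/2}}{X^{1/2}V^4}\le\frac{\cL^2H^4}{X^{1/2}V^6}\le\frac{\cL^2H^{15/4}}{X^{1/4}V^6},\]
and Lemma \ref{lem:mod} suffices. In the remaining range, Lemmas \ref{lem:large} and \ref{lem:mod} together give
\[|E(V)|\ll X^\eps\Big(\frac{H^3}{XV^4}+\frac Z{V^6}+\min\Big(\frac{H^5}{V^8},\frac{H^{5/2}}{X^{1/2}V^4}\Big)\Big).\]
The minimum is at most the geometric mean of its two entries, which is $H^{15/4}X^{-1/4}V^{-6}$.
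\end{proof}

\section{Minor arcs in Theorems \ref{thm1}--\ref{thm3}}

For Theorems \ref{thm1} and \ref{thm2} we keep $x=(n/s)^{1/2}$ and $y=n^{\theta/2}$. For Theorem \ref{thm3} we take instead
\[x=(N/3)^{1/2},\qquad y=\tfrac12N^{\theta/2}\]
in the definitions of $S(\alpha)$ and $r_3(n)$. In all cases define $X$ and $H$ by letting $X+1,\ldots,X+H$ be the integers in $[x-y,x+y]$. Then $X\sim x$ and $H\sim2y\asymp X^\theta$. The function
\[F(\alpha)=S(\alpha)/(2\cL)\]
has coefficients of modulus at most $1$.

Fix $A>0$. Let $A_1=2(A+C(1/2)+2)$, with $C(1/2)$ as in Lemma \ref{lem:large}, and let $B_1$ be given by Lemma \ref{lem:primes}. Put
\[Q=\cL^B,\qquad B=\max(B_1,4A+4).\]
Let $\fM\subset\T$ be the union of the disjoint arcs
\[|\alpha-a/q|\le Q/(xy)\qquad(1\le a\le q\le Q,\ (a,q)=1),\]
and let $\fm=\T\setminus\fM$. We shall show that
\begin{equation}\label{eq:minor}
\int_\fm|S(\alpha)|^sd\alpha\ll y^{s-1}x^{-1}\cL^{s-A-2}
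\end{equation}
when $s=5$, $\theta>7/9$ and when $s=6$, $\theta>5/8$.

Higher powers of primes contribute $O(X^{1/2}\cL)$ to the sum in Lemma \ref{lem:primes}, and $2XH\ge xy$. That lemma therefore gives $|F|\le H\cL^{-A_1}$ on $\fm$. Hence
\begin{equation}\label{eq:dyadic}
\int_\fm|F|^s\ll1+\sum_VV^s|E(V)|,
\end{equation}
where $V$ runs over the powers of $2$ in $[1,H\cL^{-A_1}]$.

Suppose first that $V\ge H^{19/20}$. Since $X\le H^{8/5}$, we have $V^4\ge H^2X$, so the first term in Lemma \ref{lem:large} dominates the second. Taking $\eps=1/2$ there, we obtain
\[V^s|E(V)|\ll\cL^{C(1/2)}(V/H)^{1/2}H^{s-1}X^{-1}.\]
These $V$ contribute $O(H^{s-1}X^{-1}\cL^{-A-2})$ to \eqref{eq:dyadic}.

Now suppose that $V<H^{19/20}$. For $s=5,6$ we have
\[\min(ZV^{-6},H^2V^{-4})\le Z^{(s-4)/2}H^{6-s}V^{-s}.\]
So Theorem \ref{thm4} and \eqref{eq:four} give
\[V^s|E(V)|\ll X^\eps\big(H^{-1/20}+\Xi_s\big)H^{s-1}X^{-1},\]
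where
\begin{align*}
\Xi_5&=XH^{-3}Z^{1/2}\le X^{7/8}H^{-9/8}+XH^{-13/10},\\
\Xi_6&=XH^{-5}Z=X^{3/4}H^{-5/4}+XH^{-8/5}.
\end{align*}
The four terms on the right are bounded by negative powers of $X$ when $\theta$ exceeds $7/9$, $10/13$, $3/5$ and $5/8$ respectively. The first and the last of these conditions determine our ranges of $\theta$. In those ranges the $O(\cL)$ values $V<H^{19/20}$ contribute $O(H^{s-1}X^{-1-\eta})$ for some $\eta>0$. Since $S=2\cL F$, this proves \eqref{eq:minor}.

\section{Major arcs in Theorems \ref{thm1}--\ref{thm3}}

The arguments here are classical and go back to Hua \cite{hua}. Write
\[\fS_s(n,Q)=\sum_{q\le Q}G_s(n,q),\]
and let $\nu_s$ be the $s$-fold convolution of the indicator function of $[-1,1]$. We have
\[\nu_5(0)=\frac{115}{12}=2c_5,\qquad \nu_6(0)=\frac{88}5=2c_6,\qquad \nu_3(t)=3-t^2\quad(|t|\le1).\]

\begin{lem}\label{lem:majorarc}
Let $s\in\{3,5,6\}$. For every integer $n$,
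\begin{multline*}
\int_\fM S(\alpha)^se(-n\alpha)\,d\alpha\\
=\frac{y^{s-1}}{2x}\Big\{\fS_s(n,Q)\Big(\nu_s\Big(\frac{n-sx^2}{2xy}\Big)+O(Q^{-1})\Big)+O(Q^{-1})\Big\}.
\end{multline*}
\end{lem}

\begin{proof}
We use the Siegel--Walfisz theorem for short intervals, which for $\theta>3/5$ is contained in \cite{pps}. It states that for any fixed $A'$,
\[\sum_{\substack{p\in J\\p\equiv r\ (\mathrm{mod}\ q)}}\log p=\frac{|J|}{\phi(q)}+O(y\cL^{-A'}),\]
uniformly for intervals $J\subseteq[x-y,x+y]$, $q\le Q$ and $(r,q)=1$.

Let $\alpha=a/q+\beta\in\fM$. For $|t|\le y$ we have
\[\beta(x+t)^2=\beta x^2+2\beta xt+O(Qy/x).\]
Split $S$ into residue classes modulo $q$ and sum by parts. If $A'$ is large enough, we obtain
\[S(\alpha)=\frac{C(q,a)}{\phi(q)}\,e(\beta x^2)\,y\,v(2xy\beta)+O(yQ^{-4}),\qquad v(\gamma)=\int_{-1}^1e(\gamma t)\,dt.\]
Since $|\fM|\ll Q^3/(xy)$, the error term contributes $O(y^{s-1}x^{-1}Q^{-1})$ to the integral. The main term contributes
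\[\frac{y^{s-1}}{2x}\,\fS_s(n,Q)\int_{-2Q}^{2Q}v(\gamma)^se\Big(-\gamma\,\frac{n-sx^2}{2xy}\Big)d\gamma.\]
As $v(\gamma)\ll|\gamma|^{-1}$, we may extend this integral to $\mathbb R$ with error $O(Q^{-1})$. Fourier inversion completes the proof.
\end{proof}

\begin{lem}\label{lem:sing}
{\rm(i)} Let $s\ge5$. Then $\fS_s(n)\ll1$ and $\fS_s(n,Q)=\fS_s(n)+O(Q^{-1/4})$. If $n\equiv s\pmod{24}$, then $\fS_s(n)\gg1$.

{\rm(ii)} There is an absolute constant $C$ such that $\fS_3(n,Q)\gg(\log Q)^{-C}$ for all but $O(xyQ^{-1/4})$ of the integers $n\in(N,N+xy]$ with $n\equiv3\pmod{24}$ and $5\nmid n$.
\end{lem}

\begin{proof}
Let $(a,q)=1$. The sum $C(q,a)$ vanishes if $q$ is divisible by $16$ or by the square of an odd prime. For an odd prime $p$ we have $C(p,a)=\chi(a)\mathfrak g-1$, where $\chi$ is the Legendre symbol and $\mathfrak g$ is its Gauss sum. By the Chinese remainder theorem, $C(q,a)\ll q^{1/2+\eps}$, and $G_s(n,q)$ is multiplicative in $q$. Moreover,
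\[\sum_{q\mid m}G_s(n,q)=m\phi(m)^{-s}\mathcal N_s(n,m),\]
where $\mathcal N_s(n,m)$ counts the solutions of $r_1^2+\cdots+r_s^2\equiv n\pmod m$ in reduced residues. If $n\equiv s\pmod{24}$, then $\mathcal N_s(n,8)$ and $\mathcal N_s(n,3)$ are positive. By the Cauchy--Davenport theorem, $\mathcal N_s(n,p)>0$ for $p\ge7$, $s\ge3$ and for $p=5$, $s\ge4$. Finally, $\mathcal N_3(n,5)>0$ when $5\nmid n$.

(i) We have $G_s(n,q)\ll q^{-5/4}$. The assertions follow from this bound and the positivity of the Euler factors.

(ii) For odd $p$,
\[C(p,a)^3=\chi(a)\mathfrak g(\mathfrak g^2+3)-(3\mathfrak g^2+1).\]
Since $|\mathfrak g|=p^{1/2}$ and $|\sum_a\chi(a)e(-an/p)|\le p^{1/2}$, we get $G_3(n,p)\ll1/p$. Let $\Pi=8\prod_{2<p\le Q}p$. For the integers $n$ in question, all the Euler factors are positive, and so
\begin{equation}\label{eq:euler}
\sum_{q\mid\Pi}G_3(n,q)\gg(\log Q)^{-C}.
\end{equation}
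Every $q\le Q$ with $G_3(n,q)\ne0$ divides $\Pi$. It is therefore enough to show that the terms with $q>Q$ contribute $O(Q^{-1/4})$ to \eqref{eq:euler}, apart from $O(xyQ^{-1/4})$ values of $n$.

With $\sigma=1/\log Q$, the terms with $q>X^{1/4}$ contribute at most
\[X^{-\sigma/4}\sum_{q\mid\Pi}q^\sigma|G_3(n,q)|\ll X^{-\sigma/4}(\log Q)^{O(1)}\ll Q^{-1}.\]
For the remaining terms, the dual form of the large sieve inequality gives
\[\sum_{N<n\le N+xy}\Big|\sum_{\substack{q\mid\Pi\\Q<q\le X^{1/4}}}G_3(n,q)\Big|^2\ll(xy+X^{1/2})\sum_{q>Q}q^{-2+\eps}\ll xyQ^{-3/4}.\]
So the inner sum exceeds $Q^{-1/4}$ in modulus for $O(xyQ^{-1/4})$ values of $n$.
\end{proof}

We can now finish the proofs.
\medskip

(i) \textbf{Theorems \ref{thm1} and \ref{thm2}.} Here $n=sx^2$. We combine \eqref{eq:count}, \eqref{eq:minor}, Lemma \ref{lem:majorarc} and Lemma \ref{lem:sing}(i). Since $Q^{-1/4}\le\cL^{-A}$ and $s\le6$, this gives
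\[r_s(n)=\big(c_s\fS_s(n)+O(\cL^{4-A})\big)\frac{y^{s-1}}x.\]
Each prime counted satisfies $\log p_j=\log x+O(y/x)$. Since $A$ is arbitrary, $(2)_s$ follows. The assertions about solubility follow from Lemma \ref{lem:sing}(i).
\medskip

(ii) \textbf{Theorem \ref{thm3}.} Since $xy>\frac14N^{(1+\theta)/2}$, it suffices to treat $n\in(N,N+xy]$ and to apply the result to four consecutive intervals of this kind. For such $n$ we have $|(n/3)^{1/2}-x|\le y/6$. Every solution counted by $r_3(n)$ therefore satisfies
\[|p_j-(n/3)^{1/2}|\le7y/6\le n^{\theta/2},\]
and is a solution of $(1)_3$.

By Bessel's inequality and the case $s=6$ of \eqref{eq:minor},
\[\sum_n\Big|\int_\fm S(\alpha)^3e(-n\alpha)\,d\alpha\Big|^2\le\int_\fm|S(\alpha)|^6d\alpha\ll y^5x^{-1}\cL^{4-A}.\]
Hence the minor arcs contribute at most $y^2x^{-1}\cL^{-1}$ in modulus to $r_3(n)$, apart from $O(xy\cL^{6-A})$ values of $n$.

On the other hand, $0<(n-3x^2)/(2xy)\le1/2$. By Lemmas \ref{lem:majorarc} and \ref{lem:sing}(ii), the major arcs contribute
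\[\gg y^2x^{-1}(\log\cL)^{-C}\]
for all but $O(xy\cL^{-A})$ of the integers $n$ in our interval with $n\equiv3\pmod{24}$ and $5\nmid n$. Thus $r_3(n)>0$ for all but $O(xy\cL^{6-A})$ of these $n$. Since $A$ is arbitrary, Theorem \ref{thm3} follows.

\end{document}
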